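\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\G}{\mathcal G}
\newcommand{\Tip}{\mathcal T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\pr}{pr}

\title{Critical Transitions in Asymptotically Slow-Fast Systems\\ of Arbitrary Dimension and Morse Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study asymptotically slow-fast systems whose limiting problem connects a sink to a hyperbolic equilibrium with any number of unstable directions. Jelbart gave Melnikov conditions for rate and bifurcation induced transitions in the scalar case. If the leading eigenvalue is real and simple, we show that one Melnikov integral decides the outcome in every dimension, although the slow manifolds need not intersect. The critical values have an expansion up to an order set by the ratio of the two largest unstable growth rates, and this order is optimal. We describe the dynamics inside the remaining window, and find the way-in/way-out function when there is one unstable direction. If the leading eigenvalues are complex, there is no limiting critical value, and the number of transitions can diverge in the singular limit. For arbitrary spectra and degeneracies of any finite order, the exit orbit is determined by a finite linear system. As an application, we prove a conjecture of Jelbart on rate induced transitions for general symmetric ramps.
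\end{abstract}

\noindent\textbf{Keywords:} Tipping, slow-fast systems, Melnikov theory, exponential dichotomies, canards

\noindent\textbf{MSC2020:} 34E15, 34D09, 34C37, 37C60, 37D10.

\section{Introduction}

Much of the mathematical theory of rate induced tipping \cite{AWVC} concerns equations $x'=f(x,\gamma(\mu t),\sigma)$, in which a ramp $\gamma$ moves between two constant values at a rate $\mu$. The scalar theory is developed in \cite{APW,KL}, and conditions for tipping in higher dimensions are given in \cite{KJ}. Wieczorek, Xie and Ashwin \cite{WXA} characterise tipping in any dimension through connections to \emph{regular} edge states, which have exactly one unstable direction. More recent work treats a reaction-diffusion equation with an edge state of this kind \cite{BFHJW}, and fractal sets of critical rates caused by fractal saddles \cite{WZA}.

Jelbart \cite{J} allowed the past and future systems to drift, by introducing the \emph{asymptotically slow-fast systems}
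\begin{equation}\label{eq:main}
x'=f(x,\gamma(\mu t),\eps t,\sigma,\eps),\qquad x\in\R^n,\quad 0<\eps\ll1 .
\end{equation}
Suppose that for $\eps=0$ a solution connects an equilibrium $x_-$ of the past system to an unstable equilibrium $x_+$ of the future system. The main result on transitions in that work, \cite[Thm.~3.4]{J}, uses blow-up and the Melnikov theory of \cite{W} to find values of $\mu$ or $\sigma$ at which two slow manifolds intersect. These values are located up to $O(\eps)$ if the connection exists for all parameters, and up to $O(\eps^2)$ if it exists for an isolated one. As explained there, the intersection can be expected to give a transition only when $n=1$. Three questions are left open: transitions in higher dimensions, for which slow manifolds of codimension one are proposed as the key requirement \cite[Rem.~3.6]{J}; the way-in/way-out function \cite[Rem.~3.5]{J}; and a conjecture on rate induced transitions for general ramps \cite[Rem.~6.2]{J}.

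Our aim is to answer these questions without restricting the dimension or the Morse index of $x_+$. When the index exceeds one, the stable manifold of $x_+$ does not separate the phase space, and a one-parameter family generally misses it. We therefore determine the orbit along which the solution \emph{leaves} $x_+$. The results are as follows.
\begin{itemize}
\item If the leading eigenvalue $\lambda$ is real and simple, all four criteria of \cite[Thm.~3.4]{J} locate transitions in every dimension, provided that one uses the fastest decaying adjoint solution and that the two strong unstable orbits lead to different attractors. Let $\kappa=\lambda/\lambda_2$, where $\lambda_2$ is the next unstable growth rate. The critical values have an expansion in $\eps$ with error $O(\eps^{r-1})$ or $O(\eps^r)$, respectively, for every $r<\kappa$. This fails in general for $r>\kappa$. In particular, the scalar error terms can fail when $\kappa<2$.
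\item Inside the remaining window, the tipping diagram reproduces the trace of the basins of attraction on a strong unstable leaf. For Morse index one the window is exponentially small, and we compute the way-in/way-out function.
\item If the leading eigenvalues are a complex pair, a rotating phase decides the outcome. Every parameter in an interval can then be critical for arbitrarily small $\eps$, and the number of transitions can tend to infinity.
\item For an arbitrary hyperbolic spectrum, and without a condition on the Melnikov integrals, a finite linear system determines every exit that occurs in logarithmic time. For analytic $f$ and a fixed parameter, the only alternative is a canard with a delay of order $1/\eps$ or more.
\end{itemize}
No rate of convergence is required of $\gamma$.

We use exponential dichotomies in place of blow-up, following Palmer's approach to Melnikov theory \cite{P}. Several other ideas have established counterparts. Scaling by ratios of eigenvalues, and spiralling near foci, are familiar from homoclinic bifurcation theory \cite{HS}. Exit orbits are described by rescaled limits of the flow in stochastic problems \cite{BCK}. The general theorem uses Carleman's linearisation \cite{Ca}, and is related to the polynomial models for invariant manifolds in \cite{CFL}. The analytic alternative uses optimal truncation, as in the Gevrey theory of canards \cite{CRSS}.

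Section \ref{sec:setup} fixes the setting and Section \ref{sec:results} states the results. Section \ref{sec:local} analyses the passage from $x_-$ to $x_+$, and Section \ref{sec:proofs} contains the proofs. Examples, including the conjecture and the optimality of $\kappa$, are treated in Section \ref{sec:examples}. Section \ref{sec:summary} concludes.

\section{Setup and assumptions}\label{sec:setup}

Let $f$ and $\gamma$ be $C^\infty$, with
\begin{equation}\label{eq:gamma}
\gamma(-\infty)=0,\qquad \gamma(\infty)=1,\qquad \lim_{|z|\to\infty}z^j\gamma^{(j)}(z)=0\quad(j\ge1).
\end{equation}
The last condition holds whenever $\gamma(\pm1/z)$ is smooth up to $z=0^+$, which is what makes the blow-up charts in \cite{J} smooth. It also allows logarithmically slow convergence.

To treat rate and bifurcation induced transitions together, take a smooth path $p\mapsto(\mu(p),\sigma(p))$ with $\mu>0$, and put
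\[
F(t,x,s,p,\eps):=f(x,\gamma(\mu(p)t),s,\sigma(p),\eps).
\]
As $t\to\pm\infty$, the map $F(t,\cdot)$ converges with all derivatives, uniformly on compact sets, to a limit $F_\pm$. If $\mu$ is constant, this does not need the last condition in \eqref{eq:gamma}. Fix a parameter $p_0$ and write $f_\pm(x):=F_\pm(x,0,p_0,0)$. We call $z'=f_+(z)$ the \emph{future system}. Throughout, $J$ is a compact interval centred at $p_0$, and both $J$ and $\rho>0$ are fixed and sufficiently small.

\begin{assumption}\label{ass:hyp}
The field $f_-$ has a hyperbolic sink $x_-$. The field $f_+$ has a hyperbolic equilibrium $x_+$ which is not a sink.
\end{assumption}

These points continue to zeros $h^\pm(s,p)$ of $F_\pm(\cdot,s,p,0)$. Their graphs over $0\le\pm s\le\rho$ are the critical manifolds $\mathcal S^\pm$. The limiting problem $x'=F(t,x,0,p,0)$ has a unique solution $\varphi(t,p)$ which tends to $h^-(0,p)$ as $t\to-\infty$; see Lemma \ref{lem:entry}.

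\begin{assumption}\label{ass:con}
We are in one of the following cases.
\begin{enumerate}
\item[(I)] $\varphi(t,p)\to h^+(0,p)$ as $t\to\infty$, uniformly for $p\in J$. In this case put $q:=p$ and $\iota:=1$.
\item[(II)] $\varphi(t,p_0)\to x_+$ as $t\to\infty$. In this case put $q:=p_0$ and $\iota:=0$.
\end{enumerate}
\end{assumption}

Case (I) corresponds to Assertions 1 and 3 of \cite[Thm.~3.4]{J}, and case (II) to Assertions 2 and 4.

\begin{remark}
In \cite{J} the point $x_-$ may be a saddle. The solutions which follow $\mathcal S^-$ are then spread over a distance of order one at $t=0$, so there is no single outcome to determine. This is why we take $x_-$ to be a sink.
\end{remark}

Let $x(t;p,\eps)$ be the solution of \eqref{eq:main} with $x(-\rho/\eps)=x_{\rm in}(p,\eps)$. Here $x_{\rm in}$ is any function which is smooth for $\eps>0$, has bounded $p$-derivative, and takes values in a small fixed neighbourhood of $x_-$. For example, it may lie on an attracting slow manifold. We write
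\begin{gather*}
u(t):=x(t;p,\eps)-\varphi(t,q),\qquad \theta:=(p-q,\eps),\qquad d:=|\theta|,\\
T_\delta:=\inf\{t\ge0:|u(t)|\ge\delta\}.
\end{gather*}

To define transitions, fix finitely many disjoint \emph{traps} $U_i$. These are compact domains with $C^1$ boundary on which $f_+$ points strictly inwards; they may contain attractors of any kind. The \emph{basin} $B_i$ is the open set of points whose future orbit enters $\operatorname{int}U_i$. We say that $p$ has \emph{outcome} $i$ if $x(\rho/\eps;p,\eps)\in\operatorname{int}U_i$. This condition is open in $(p,\eps)$. The \emph{tipping set} $\Tip(\eps)$ consists of the $p\in J$ which have no outcome. An interval contains a \emph{transition} if two different outcomes occur in it, in which case it meets $\Tip(\eps)$.

Let $A:=Df_+(x_+)$. Let $\lambda>0$ be the largest real part of its eigenvalues, and let $E$ be the corresponding real spectral subspace. Let $\lambda_2$ be the largest real part in $(0,\lambda)$, or $0$ if there is none. We put
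\[
\kappa:=\lambda/\lambda_2\in(1,\infty],\qquad\text{and fix }\beta_0\in(\max\{\lambda_2,\lambda/2\},\lambda).
\]
The strong unstable manifold $W^{uu}$ consists of the orbits with $z(\tau)-x_+=O(\e^{\beta_0\tau})$ as $\tau\to-\infty$. It has dimension $\dim E$ and is tangent to $E$ \cite{HPS}.

Near $x_+$, linearised solutions grow at most at any rate $\bar\lambda>\lambda$. Gronwall's inequality therefore gives:
\begin{equation}\label{eq:unique}
\text{two solutions in $W^u(x_+)$ which differ by $O(\e^{\bar\lambda\tau})$ as $\tau\to-\infty$, with $\bar\lambda>\lambda$, coincide.}
\end{equation}
Suppose $z$ lies in $W^u(x_+)$ and $\zeta=O(\e^{\beta_0\tau})$ solves the variational equation along $z$. Since $2\beta_0>\lambda$, variation of constants from $-\infty$ is a contraction on a half-line, and gives exactly one solution of the form
\begin{equation}\label{eq:leaf}
z(\tau)+\zeta(\tau)+O(\e^{2\beta_0\tau}),\qquad\tau\to-\infty .
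\end{equation}
For $z\equiv x_+$ and $\zeta=\e^{\tau A}v$, $v\in E$, we denote its orbit by $\Gamma(v)\subset W^{uu}$.

Finally, let $A(t,q):=D_xF(t,\varphi(t,q),0,q,0)$. All solutions of the adjoint equation $\psi'=-A(t,q)^{\rm T}\psi$ decay exponentially as $t\to-\infty$. For those which also do so as $t\to\infty$, define
\[
\G_\eps[\psi]:=\int_\R\psi\cdot(t\,\partial_sF+\partial_\eps F)\dd t,\qquad
\G_p[\psi]:=\int_\R\psi\cdot\partial_pF\dd t ,
\]
with the derivatives evaluated at $(t,\varphi(t,q),0,q,0)$. These are the Melnikov integrals of \cite{J}. We call $\psi$ \emph{leading} if $\psi=O(\e^{-\beta_0t})$ as $t\to\infty$. The leading solutions form a space of dimension $\dim E$; see Section \ref{sec:linear}.

\section{Main results}\label{sec:results}

Assumptions \ref{ass:hyp} and \ref{ass:con} are in force throughout. We first treat the two generic types of leading spectrum, and then the general case. Statements about $(p,\eps)\to(p_0,0)$ refer to arbitrary sequences, whose index we suppress.

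\subsection{A real leading eigenvalue}

\begin{assumption}\label{ass:real}
$E=\R v_0$, and the orbits $\Gamma(v_0)$ and $\Gamma(-v_0)$ lie in the basins of two different traps, labelled $+$ and $-$.
\end{assumption}

Let $\psi(t,q)$ be the leading adjoint solution, normalised smoothly in $q$ and such that $\psi\cdot v_0>0$ for large $t$. In case (I) write $G(p):=\G_\eps[\psi(\cdot,p)]$. The non-degeneracy conditions of \cite{J} become
\begin{equation}\label{eq:N}
\text{(I)}\quad G(p_0)=0,\ \ \G_*:=G'(p_0)\neq0;\qquad\qquad
\text{(II)}\quad \G_*:=\G_p[\psi]\ne0 .
\end{equation}

\begin{thm}\label{thm:real}
Let Assumption \ref{ass:real} hold.
\begin{enumerate}
\item In case (I), on every compact subset of $\{p\in J:G(p)\ne0\}$ the outcome is $\sign G(p)$ for all small $\eps$. Thus the tipping sets accumulate only at zeros of $G$, and every interval in which $G$ takes both signs contains a transition for all small $\eps$.
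\item In either case, suppose that \eqref{eq:N} holds. There are numbers $c_j$, $1\le j<\kappa-\iota$, such that for every $r\in(1,\kappa)$ and all small $\eps$,
\begin{equation}\label{eq:window}
\emptyset\ne\Tip(\eps)\subset\Big\{p:\Big|p-p_0-\sum_{1\le j<r-\iota}c_j\eps^j\Big|\le C_r\,\eps^{r-\iota}\Big\}.
\end{equation}
The outcome is $\sign\G_*$ to the right of this interval and $-\sign\G_*$ to its left. In case (II), $c_1=-\G_\eps[\psi]/\G_p[\psi]$.
\end{enumerate}
\end{thm}

If $\kappa>2$, the choice $r=2$ gives the asymptotic formulas of \cite[Thm.~3.4]{J}. Proposition \ref{prop:planar} shows that for every finite $\kappa>1$, and in both cases, the set $\Tip(\eps)$ can have diameter $\eps^{\kappa-\iota+o(1)}$. The next theorem describes the dynamics on that scale.

\begin{thm}\label{thm:leaf}
Let Assumption \ref{ass:real} and \eqref{eq:N} hold, with $\kappa<\infty$. Suppose that some adjoint solution $\tilde\psi$ at $p_0$, with $|\tilde\psi(t)|\le\e^{-(\lambda_2+o(1))t}$ as $t\to\infty$, satisfies
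\[
\G_\eps[\tilde\psi]\ne0\ \text{ in case (I)},\qquad \G_\eps[\tilde\psi]+c_1\G_p[\tilde\psi]\ne0\ \text{ in case (II)}.
\]
Let $\eps\to0$ and $\bar p\in\Tip(\eps)$. Along a subsequence, there are scales $w=\eps^{\kappa-\iota+o(1)}$, a non-constant solution $z$ in $W^u(x_+)$, and a nonzero solution $\zeta=O(\e^{\beta_0\tau})$ of the variational equation along $z$, with the following property. If $(p-\bar p)/w\to y\in\R$, and the solution $z+y\zeta+O(\e^{2\beta_0\tau})$ lies in $B_i$, then $p$ eventually has outcome $i$.
\end{thm}

As $y$ varies, these solutions sweep out the strong unstable leaf through $z$. Every basin which meets this leaf appears as an outcome in the window.

Now suppose that $x_+$ has exactly one unstable eigenvalue, so that $\kappa=\infty$. Let $\ell$ be the left eigenvector of $A$ for $\lambda$ with $\ell\cdot v_0=1$. Let $\lambda(s)$ be the leading eigenvalue of $F_+(\cdot,s,p_0,0)$ at $h^+(s,p_0)$, and put $I(s):=\int_0^s\lambda(s')\dd s'$.

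\begin{thm}\label{thm:canard}
Let Assumption \ref{ass:real} and \eqref{eq:N} hold, with $\kappa=\infty$. Fix $\delta$ small, and then $\rho$ and $J$ small. For small $\eps$ there is a unique $p_{\rm can}(\eps)\in J$ such that
\[
T_\delta>\rho/\eps,\qquad \ell\cdot\big(x(\rho/\eps)-h^+(\rho,p_0)\big)=0 .
\]
It is smooth for $\eps>0$, with asymptotic expansion $p_0+\sum_{j\ge1}c_j\eps^j$. Its solution converges to $\mathcal S^+$ uniformly for $\eps t$ in compact subsets of $(0,\rho)$. If
\[
-\eps\log|p-p_{\rm can}(\eps)|\to I(s_*),\qquad 0<s_*<\rho,
\]
then $\eps T_\delta\to s_*$, and the outcome is eventually $\sign(\G_*(p-p_{\rm can}))$. The diameter of $\Tip(\eps)$ is $\e^{-(I(\rho)+o(1))/\eps}$.
\end{thm}

For $n=1$ the terminal condition selects a repelling slow manifold, so $p_{\rm can}$ is the intersection value studied in \cite{J}.

\subsection{Complex leading eigenvalues}

Consider case (I), and suppose that $\dim E=2$ with eigenvalues $\lambda\pm i\omega$, $\omega>0$. Suppose also that $\gamma'$ is integrable, as it is for monotone ramps. Let $\lambda(p)+i\omega(p)$ be the continued eigenvalue at $h^+(0,p)$, and $\ell(p)$ a continuous left eigenvector. For $t\ge t_0$, with $t_0$ large, let $\Lambda(t,p)$ be the nearby eigenvalue of $A(t,p)$, and put $L(t,p):=\int_{t_0}^t\Lambda(\tau,p)\dd\tau$. We shall see that there is a unique complex adjoint solution with
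\begin{equation}\label{eq:levinson}
\psi(t,p)=\e^{-L(t,p)}(\ell(p)+o(1)),\qquad t\to\infty,
\end{equation}
and that $G(p):=\G_\eps[\psi(\cdot,p)]\in\mathbb C$ is continuous. If $G(p_0)\ne0$, define a continuous phase by
\[
\vartheta(p,\eps):=\arg G(p)+\im L(\hat T,p),\qquad\text{where }\re L(\hat T,p)=-\log(\eps|G(p)|).
\]
Let $\Gamma_\vartheta:=\Gamma(v)$, where $v\in E$ is determined by $\ell(p_0)\cdot v=\e^{i\vartheta}$. For $p_1<p_2$ in $J$, let $\mathcal N(\eps)$ be the supremum of the number of changes of outcome along finite increasing sequences in $[p_1,p_2]$.

\begin{thm}\label{thm:complex}
In this setting, let $G(p_0)\neq0$. If $(p,\eps)\to(p_0,0)$ and $\vartheta(p,\eps)\to\vartheta_*$ modulo $2\pi$, with $\Gamma_{\vartheta_*}\subset B_i$, then the outcome is eventually $i$. If $W^{uu}$ meets two different basins, the following also hold.
\begin{enumerate}
\item Every $p\in J$ belongs to $\Tip(\eps)$ for a sequence of $\eps\to0$.
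\item The number of transitions satisfies
\[
\liminf_{\eps\to0}\frac{\mathcal N(\eps)}{\log(1/\eps)}\ge\frac1\pi\Big|\frac{\omega(p_1)}{\lambda(p_1)}-\frac{\omega(p_2)}{\lambda(p_2)}\Big| .
\]
\item Let $p=\mu$, let $\sigma$ be fixed, and let $1-\gamma(z)=(c+o(1))/z$ as $z\to\infty$. For $g$ near $1$, let $\Lambda_*(g)$ be the continuation of $\lambda+i\omega$ along the equilibria of $f(\cdot,g,0,\sigma,0)$, and put $\Omega:=\im\Lambda_*/\re\Lambda_*$. Then
\[
\liminf_{\eps\to0}\frac{\mathcal N(\eps)}{\log\log(1/\eps)}\ge\frac{|c\lambda\Omega'(1)|}{\pi}\Big|\frac1{p_1}-\frac1{p_2}\Big| .
\]
\end{enumerate}
\end{thm}

In contrast to Theorem \ref{thm:real}, these transitions occur where the Melnikov function does not vanish.

\subsection{Arbitrary spectra and degenerate Melnikov integrals}

The last theorem allows multiple eigenvalues, resonances and vanishing Melnikov integrals. Let $\varphi_j(t,p)$ denote the coefficient of $\eps^j$ in the expansion of $x(t;p,\eps)$; see Lemma \ref{lem:entry}.

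\begin{thm}\label{thm:general}
Fix $K>0$ and a small $\delta>0$. There are a matrix $\mathbf L$, a coordinate projection $\pr$, numbers $\bar\lambda>\lambda$ and $\delta_0>0$, and a function $Y(t;q,\theta)$ with the properties below. The function $Y$ is polynomial in $\theta$, and its coefficients solve a finite linear system formed from the derivatives of $F$ along $\varphi$. It is given by \eqref{eq:Y}.
\begin{enumerate}
\item Let $(p,\eps)\to(p_0,0)$, let $T\le K\log(1/d)$, and suppose $|Y|\le\delta_0$ on $[0,T]$. Then eventually $T<T_\delta$. If also $Y(T)\to y\ne0$, the future system has a unique solution with
\begin{equation}\label{eq:zy}
z(\tau)=x_++\pr\e^{\tau\mathbf L}y+O(\e^{\bar\lambda\tau}),\qquad\tau\to-\infty.
\end{equation}
It is non-constant, and $x(T+\tau)\to z(\tau)$. If it lies in $B_i$, the outcome is eventually $i$.
\item Let $p=p_0$. If some $\varphi_j(\cdot,p_0)$ is not polynomially bounded as $t\to\infty$, and $K$ is large enough, then $|Y|$ reaches $\delta_0$ before time $K\log(1/\eps)$ for all small $\eps$. If all are polynomially bounded and $f$ is real analytic, then $T_\delta\ge c/\eps$ for some $c>0$ and all small $\eps$.
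\end{enumerate}
\end{thm}

\section{Passage through the transitionary regime}\label{sec:local}

We denote positive constants by $C$ and $c$. In arguments with sequences they may depend on the sequence, and we pass to subsequences freely.

\subsection{Entry}

\begin{lemma}\label{lem:entry}
The solution $\varphi_0:=\varphi$ is well defined. There are functions $\varphi_j(t,p)$, smooth in $p$, with $|\partial_p^k\varphi_j|\le C_{jk}(1+|t|)^j$ for $t\le0$, such that for every $N$
\[
x(t;p,\eps)=\sum_{j=0}^N\eps^j\varphi_j(t,p)+O(\eps^{N+1}).
\]
This holds uniformly for $t$ in a compact interval and $p$ near $p_0$, and may be differentiated once in $p$. For $j\ge1$ we have $\varphi_j'=A(t,p)\varphi_j+b_j$, where $b_j$ is found by equating powers of $\eps$, and $b_1=t\partial_sF+\partial_\eps F$.
\end{lemma}

\begin{proof}
Choose an inner product, a small ball $\mathcal X$ about $x_-$, and $\nu,t_0>0$, such that $\mathcal X$ is inflowing and $\langle D_xF\,v,v\rangle\le-\nu|v|^2$ on $\mathcal X$. This can be done uniformly for $t\le-t_0$, $|s|\le\rho$, $p\in J$ and small $\eps$. By contraction, the limiting problem has exactly one solution which stays in $\mathcal X$ on $(-\infty,-t_0]$, and it tends to $h^-(0,p)$. By the implicit function theorem it is smooth in $p$ in the supremum norm.

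Let $\Phi$ be the propagator of $A(t,p)$, and define $\varphi_j(t):=\int_{-\infty}^t\Phi(t,\tau)b_j(\tau)\dd\tau$. The bounds follow by induction. On $[-\eps^{-1/2},-t_0]$, the truncated sum $y_N$ lies in $\mathcal X$. Its residual in \eqref{eq:main}, and the $p$-derivative of that residual, are $O((\eps(1+|t|))^{N+1})$. On the same interval $x\in\mathcal X$ and $\partial_px$ is bounded, again by contraction. Hence
\[
|x-y_N|\le C\e^{-\nu(t+\eps^{-1/2})}+C(\eps(1+|t|))^{N+1}.
\]
The function $\partial_p(x-y_N)$ solves a contracting linear equation with forcing of this size, so it obeys the same bound with $\nu/2$ in place of $\nu$. Gronwall's inequality extends both estimates to compact time intervals.
\end{proof}

\subsection{The linearised problem}\label{sec:linear}

We call $[\alpha,\beta]$, with $\alpha<\beta$, a \emph{gap} for a matrix if it contains the real part of no eigenvalue.

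\begin{lemma}\label{lem:dich}
Let $M(t,q)$, $t\ge0$, be bounded and continuous, with propagator $\Phi$. Suppose $M(t,q)\to M_\infty$ as $(t,q)\to(\infty,p_0)$, and let $[\alpha,\beta]$ be a gap for $M_\infty$. For $q$ near $p_0$ there are invariant projections $\Pi(t)$, continuous in $q$, with
\[
\|\Phi(t,\tau)\Pi(\tau)\|\le C\e^{\alpha(t-\tau)}\ \ (\tau\le t),\qquad
\|\Phi(t,\tau)(I-\Pi(\tau))\|\le C\e^{\beta(t-\tau)}\ \ (t\le\tau).
\]
As $(t,q)\to(\infty,p_0)$, they converge to the spectral projection $\Pi_\infty$ of $M_\infty$ for real parts below $\alpha$. The space $Z:=\ker\Pi(0)$ may be any fixed complement of $\ran\Pi(0)|_{q=p_0}$.

If $\alpha<a<\beta$ and $b=O(\e^{at})$, every solution of $\xi'=M\xi+b$ has a unique decomposition
\begin{equation}\label{eq:decomp}
\xi=\tilde\xi+\Phi(t,0)g,\qquad\tilde\xi=O(\e^{at}),\quad g\in Z .
\end{equation}
The operator $(\xi(0),b)\mapsto(\tilde\xi,g)$ is bounded in the weighted supremum norms. It is smooth in $q$ if $M(\cdot,q)$ is smooth in $q$ in the supremum norm.
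\end{lemma}

\begin{proof}
We use the roughness theorem: an exponential dichotomy on $\R$ persists under uniformly small perturbations, with uniform constants and an arbitrarily small loss in the exponents \cite{Co}. Apply it to $M(\max\{t,t_0\},q)-\frac12(\alpha+\beta)I$ with $t_0$ large. Dichotomy projections on $\R$ are unique, and the estimates pass to locally uniform limits. This gives continuity in $q$ and, applied to translates, convergence to $\Pi_\infty$. Extend the projections to $[0,t_0]$ by invariance. Changing the kernel at $t=0$ preserves the estimates and changes $\Pi(t)$ by $O(\e^{(\alpha-\beta)t})$.

Any solution on $[0,T]$ satisfies
\begin{equation}\label{eq:voc}
\begin{split}
\xi(t)={}&\Phi(t,0)\Pi(0)\xi(0)+\Phi(t,T)(I-\Pi(T))\xi(T)\\
&+\int_0^t\Phi(t,\tau)\Pi(\tau)b(\tau)\dd\tau-\int_t^T\Phi(t,\tau)(I-\Pi(\tau))b(\tau)\dd\tau .
\end{split}
\end{equation}
The same expression with $T=\infty$ and without the second term defines $\tilde\xi$. Uniqueness follows from $|\Phi(t,0)g|\ge c\e^{\beta t}|g|$. The operator in question is the inverse of $(\tilde\xi,g)\mapsto(\tilde\xi(0)+g,\tilde\xi'-M\tilde\xi)$, which gives smoothness.
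\end{proof}

We record three consequences for $M=A(t,q)$.

(a) In case (I), $\varphi(\cdot,p)$ is smooth in $p$ in the supremum norm on $[0,\infty)$. To see this, take $\alpha<a=0<\beta$. By the implicit function theorem, the limiting problem has a locally unique bounded solution near $\varphi(\cdot,p_0)$ with initial value in $\varphi(0,p)+Z$, and this solution is smooth in $p$. By the uniform convergence in (I), it is $\varphi(\cdot,p)$.

(b) If $g\ne0$ in \eqref{eq:decomp}, then $|\xi|\ge c\e^{\beta t}$ for large $t$, and $\Pi_\infty\xi/|\xi|\to0$ at $q=p_0$.

(c) For a gap in $(\lambda_2,\lambda)$, the leading adjoint solutions are exactly those which annihilate $\ran\Pi$. Moreover, $(\psi\cdot\xi)'=\psi\cdot b$. So for every exponentially decaying adjoint solution,
\begin{equation}\label{eq:mel}
\G_\eps[\psi]=\lim_{t\to\infty}\psi\cdot\varphi_1,\qquad \G_p[\psi]=\lim_{t\to\infty}\psi\cdot\partial_p\varphi .
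\end{equation}
If $\psi$ is leading, these limits equal $\psi(0)\cdot g$, with $g$ from the decomposition of $\varphi_1$ or $\partial_p\varphi$. Under Assumption \ref{ass:real}, we write $Z=\R z_0$ and use the normalisation $\psi(0,q)\cdot z_0=1$. Then $G$ is smooth.

\subsection{Exit}

\begin{lemma}\label{lem:cone}
Let $[\alpha,\beta]\subset[0,\lambda)$ be a gap for $A$. Let $P$ be the spectral projection for real parts above $\beta$, and put $Q:=I-P$. There are a Euclidean norm and $\delta_1>0$ with the following property. Suppose that on $[t_0,T]$
\[
u'=M(t)u+b(t),\qquad\|M-A\|\le\delta_1,\qquad|b|\le\delta_1w_0\e^{\alpha t},\qquad w_0>0.
\]
Put $\chi:=\max\{|Qu|,w_0\e^{\alpha t}\}$, and say that $u$ is \emph{in the cone} if $|Pu|\ge\chi$. Once $u$ is in the cone it stays there, and $|Pu|'\ge\beta|Pu|$. Moreover,
\begin{equation}\label{eq:twosided}
|u(t)|\le C\chi(t_0)\e^{\alpha(t-t_0)}+C|u(T)|\e^{-\beta(T-t)} .
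\end{equation}
\end{lemma}

\begin{proof}
In an adapted norm, and for $\delta_1$ small, we have
\[
|Pu|'\ge(\beta+2c)|Pu|-c\max\{|Pu|,\chi\},\qquad
|Qu|'\le(\alpha-2c)|Qu|+c\max\{|Pu|,\chi\},
\]
in the sense of Dini derivatives. Thus $\chi'\le\alpha\chi$ where $|Pu|\le\chi$, and $|Pu|'\ge\beta|Pu|$ where $|Pu|\ge\chi$. This gives invariance of the cone. The first term in \eqref{eq:twosided} bounds $u$ before it enters the cone, and the second bounds it afterwards.
\end{proof}

By (b), a solution with $g\ne0$ eventually lies strictly inside the cone, whatever the value of $w_0$.

Return to $u=x-\varphi$. For $0\le t\le\rho/\eps$ and bounded $u$, it satisfies $u'=A(t,q)u+R$. Here $R$ is a smooth function of $(u,\eps t,\theta)$, with derivatives bounded uniformly in $t$, and
\begin{equation}\label{eq:R}
R=(p-q)\partial_pF+\eps b_1+O\big(|u|^2+d^2(1+t)^2\big).
\end{equation}
By the mean value theorem we may also write $u'=Mu+O(d(1+t))$. For a given gap, $\|M-A\|\le\delta_1$ holds when $t\ge t_0$ and $|u|\le2\delta$, provided that $t_0$ is large and $\delta$ and $|p-p_0|$ are small. If $\alpha>0$, Lemma \ref{lem:cone} then applies with $w_0=Cd$. We always take $\delta$ so small that $x_+$ is the only complete orbit in the closed ball of radius $2\delta$ about it.

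Let $(p,\eps)\to(p_0,0)$. Then $T_\delta\to\infty$ by Lemma \ref{lem:entry}. If $\eps T_\delta\to0$, a subsequence of $x(T_\delta+\tau)$ converges to a solution $z(\tau)$ of the future system. It satisfies $|z(\tau)-x_+|\le\delta$ for $\tau\le0$, with equality at $0$. So it is a non-constant solution in $W^u(x_+)$, and we call it an \emph{exit orbit}. The traps remain inflowing for \eqref{eq:main} when $t_0\le t\le2\rho/\eps$. Continuous dependence therefore gives
\begin{equation}\label{eq:capture}
T\to\infty,\quad\eps T\to0,\quad\lim x(T)\in B_i\quad\Longrightarrow\quad\text{the outcome is eventually } i .
\end{equation}

\begin{lemma}\label{lem:first}
Let $(p,\eps)\to(p_0,0)$ and $\theta/d\to(a_1,a_2)$. Suppose that $a_1\G_p[\psi]+a_2\G_\eps[\psi]\ne0$ for some leading $\psi$ at $p_0$. Put $\xi:=(p-q)\partial_p\varphi(t,q)+\eps\varphi_1(t,q)$. For small $\delta$ we have $T_\delta=O(\log(1/d))$, and every exit orbit is $\Gamma(v)$, with $v=\lim\xi(T_\delta)\in E\setminus\{0\}$. If $E=\R v_0$ and $\psi\cdot v_0>0$ for large $t$, then $v$ is a positive multiple of $(a_1\G_p[\psi]+a_2\G_\eps[\psi])v_0$.
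\end{lemma}

\begin{proof}
Take $\lambda_2<\alpha<\beta=\beta_0$. For fixed $t$ we have $u/d\to\xi_*:=a_1\partial_p\varphi+a_2\varphi_1$. By (c), the decomposition of $\xi_*$ has $g\ne0$. So $u$ is in the cone at some large fixed time $t_1$. Lemma \ref{lem:cone} gives $T:=T_\delta\le\beta_0^{-1}\log(1/d)+C$, and
\[
|u(t)|+d(1+t)\le C\e^{-\beta_0(T-t)}\qquad\text{on }[0,T].
\]
By \eqref{eq:R}, the difference $u-\xi$ solves the linearised equation with forcing $O(\e^{-2\beta_0(T-t)})$ and initial value $O(d^2)$. We have $\|\Phi(t,\tau)\|\le C\e^{\bar\lambda(t-\tau)}$ for $t\geq\tau$, with $\lambda<\bar\lambda<2\beta_0$. Hence $u-\xi=O(\e^{-2\beta_0(T-t)})$.

Along a subsequence, $\xi(T+\tau)\to\e^{\tau A}v$. This limit is $O(\e^{\beta_0\tau})$, so $v\in E$. The exit orbit is therefore $\Gamma(v)$, and $v\neq0$ because it is non-constant. If $E=\R v_0$, then $P\xi_*(t_1)$ has the stated sign by \eqref{eq:mel}, and $Pu$ cannot change sign in the cone.
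\end{proof}

\begin{lemma}\label{lem:delay}
Let Assumption \ref{ass:real} hold, and let $(p,\eps)\to(p_0,0)$ with $p\in\Tip(\eps)$. Let $\eta\in(\lambda_2,\lambda)$ and $T:=\eta^{-1}\log(1/d)$. Then $u\to0$ uniformly on $[0,T]$, and $|u(t)|\le Cd\e^{\eta t}$ there.
\end{lemma}

\begin{proof}
Take $\lambda_2<\alpha<\eta<\beta<\lambda$. Suppose that $T_\delta\le T$ along a subsequence, for some $\delta>0$, which we may take as small as we like. Since $d\e^{\alpha T}\to0$, estimate \eqref{eq:twosided} shows that the exit orbit is $x_++O(\e^{\beta\tau})$. It is therefore one of $\Gamma(\pm v_0)$. By \eqref{eq:capture}, $p$ has an outcome, which is a contradiction. Thus $u\to0$. Now \eqref{eq:twosided} gives $|u(t)|\le Cd\e^{\alpha t}+C\e^{-\beta(T-t)}\le Cd\e^{\eta t}$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:real}}

In case (I), Assumptions \ref{ass:hyp}--\ref{ass:real} hold with any point of $J$ in place of $p_0$, since local strong unstable manifolds vary continuously. Assertion 1 follows from Lemma \ref{lem:first} with $(a_1,a_2)=(0,1)$, from \eqref{eq:capture}, and from compactness.

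For Assertion 2, fix $r\in(1,\kappa)$ and choose $\lambda_2<\alpha<\eta<r\eta<\beta<\lambda$. Put $\varpi(t):=d\e^{\eta t}$, so that $d(1+t)\le C\varpi$.

\subsubsection{Higher order Melnikov functions}

By Lemma \ref{lem:entry}, $u(0)$ has a Taylor expansion $\sum_{j\ge1}u_j^0$, where $u_j^0$ is homogeneous of degree $j$ in $\theta$. For $1\le j<r$ we define homogeneous polynomials $R_j(t)$, $u_j(t)$ and $g_j$ in $\theta$ recursively. Let $R_j$ be the part of degree $j$ of $R$, evaluated at $u=u_1+\dots+u_{j-1}$. Then apply \eqref{eq:decomp} to each coefficient, with $a=j\eta$, to obtain
\[
u_j'=A(t,q)u_j+R_j,\qquad u_j(0)=u_j^0-g_j,\qquad g_j\in Z,\qquad|u_j|+|R_j|\le C\varpi^j .
\]
In case (I), all coefficients are smooth in $q$ near $p_0$, by (a) and Lemma \ref{lem:dich}. So in both cases $\mathcal D(p,\eps):=\psi(0,q)\cdot\sum_{j<r}g_j$ is smooth. By (c),
\[
\mathcal D=\eps\,(G(p)+O(\eps))\ \text{ in (I)},\qquad
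\mathcal D=\G_p[\psi](p-p_0)+\G_\eps[\psi]\eps+O(d^2)\ \text{ in (II)} .
\]

\subsubsection{Locating the tipping set}

Let $(p,\eps)\to(p_0,0)$ with $p\in\Tip(\eps)$. Let $T$ be as in Lemma \ref{lem:delay}, so that $\varpi\le1$ on $[0,T]$. Put $\tilde u_j:=u-u_1-\dots-u_j$. We claim that for $0\le j<r$,
\[
\tilde u_j=O(\varpi^k)\ \text{ on }[0,T],\qquad k:=\min\{j+1,r\} .
\]
For $j=0$ this is Lemma \ref{lem:delay}. Suppose that $\tilde u_{j-1}=O(\varpi^j)$. Since $D_uR=O(\varpi)$, we have $R-R_1-\dots-R_j=O(\varpi^{j+1})$. Apply \eqref{eq:voc} to $\tilde u_j$. The first term is $O(d^{j+1}\e^{\alpha t})$, because $\Pi(0)g_i=0$. The second is $O(\e^{-\beta(T-t)})=O(\varpi^{\beta/\eta})$. The integrals are $O(\varpi^k)$, because $\alpha<k\eta<\beta$. This proves the claim.

Take $j$ maximal and $t=0$. Since $\tilde u_j(0)=g_1+\dots+g_j+O(d^{j+1})$, we obtain
\[
\mathcal D(p,\eps)=O(d^r).
\]
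In case (II) this forces $d=O(\eps)$, and in case (I) $d=\eps$. By \eqref{eq:N}, the smooth function $\eps^{-\iota}\mathcal D$ has a simple zero $\hat p(\eps)$, smooth up to $\eps=0$, with $\hat p(0)=p_0$. Hence $p=\hat p(\eps)+O(\eps^{r-\iota})$.

This holds along every sequence, so it holds uniformly in a neighbourhood of $(p_0,0)$. Choose $J$ using one value of $r$. Then $\Tip(\eps)$ shrinks to $p_0$, so the same $J$ works for all $r$. Taylor expansion of $\hat p$ gives the inclusion in \eqref{eq:window} and the value of $c_1$.

By connectedness, the outcome is constant on each side of the interval in \eqref{eq:window}. In case (I) it is given by Assertion 1. In case (II) it is given by Lemma \ref{lem:first}, applied to $p=p_0\pm\sqrt\eps$. The two outcomes differ, so $\Tip(\eps)\ne\emptyset$. This also shows that the $c_j$ do not depend on $r$. \qed

\subsection{Proofs of Theorems \ref{thm:leaf} and \ref{thm:canard}}

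\subsubsection{Dependence on the parameter}

Take $\lambda_2<\alpha<\beta=\beta_0$, and write $Pv=(\ell\cdot v)v_0$. The eigenvalue $\lambda(s)$ and its integral $I(s)$ are defined for any Morse index. Let $\eps\to0$, $\bar p\in\Tip(\eps)$ and $p\to p_0$. Put
\[
\Delta(t):=u(t;p)-u(t;\bar p),\qquad m(t):=\frac{\Delta(t)}{\eps^\iota(p-\bar p)},
\]
where $m:=\eps^{-\iota}\partial_pu(t;\bar p)$ if $p=\bar p$.

\begin{lemma}\label{lem:quot}
Let $\delta$ and $\rho$ be small. Suppose that $|u(t;p)|,|u(t;\bar p)|\le2\delta$ on $[0,T]$, where $T\le\rho/\eps$ and $T\to\infty$. Then $m'=Mm+O(\e^{\alpha t})$, where $M$ is the average of $D_xF(t,\varphi(t,q)+\cdot\,,\eps t,p,\eps)$ between $u(t;\bar p)$ and $u(t;p)$. After a fixed time $t_1$, the function $m$ is in the cone and $\sign(\ell\cdot m)=\sign\G_*$. Moreover,
\begin{equation}\label{eq:growth}
\log|m(T)|=\eps^{-1}I(\eps T)+o(T).
\end{equation}
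\end{lemma}

\begin{proof}
The forcing in the equation for $m$ is $\eps^{-\iota}$ times a difference quotient in $p$ of the vector field for $u$, evaluated at $u(t;\bar p)$. In case (II) it is bounded. In case (I) that vector field is
\[
F(t,\varphi(t,p)+u,\eps t,p,\eps)-F(t,\varphi(t,p),0,p,0),
\]
whose $p$-derivative is $O(|u|+\eps(1+t))$ by (a). We also have $|u(t;\bar p)|\le C\eps\e^{\alpha t}$. This follows from Lemma \ref{lem:delay} while $\eps\e^{\alpha t}\le1$, and is trivial afterwards. So the forcing is $O(\e^{\alpha t})$ in both cases.

For fixed $t$, Lemma \ref{lem:entry} gives $m\to\partial_p\varphi_\iota(t,p_0)$. In the decomposition \eqref{eq:decomp} of this limit, $g=\G_*z_0$. In case (II) this is (c). In case (I) it follows by differentiating $\varphi_1=\tilde\varphi_1+G(p)\Phi(t,0)z_0$ at $p_0$, where $G$ vanishes. Lemma \ref{lem:cone} now gives the statements about the cone and the sign.

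For \eqref{eq:growth}, take times with $t\to\infty$, $T-t\to\infty$ and $\eps t\to s$. The translates of both solutions converge to complete solutions of $x'=F_+(x,s,p_0,0)$ near $x_+$. By hyperbolicity, these equal $h^+(s,p_0)$. Thus $m(t+\tau)/|m(t)|$ converges to a solution of the linearisation at that point. The limit is $O(\e^{\beta_0\tau})$ as $\tau\to-\infty$, so it is $\e^{\lambda(s)\tau}$ times an eigenvector. Hence $(\log|m|)'-\lambda(\eps t)\to0$ at such times. This quantity is bounded on $[t_1,T]$, and integration gives \eqref{eq:growth}.
\end{proof}

\subsubsection{Proving Theorem \ref{thm:leaf}}

Let $T:=T_\delta$ be the exit time for $\bar p$. We first show that
\begin{equation}\label{eq:T2}
T=(\lambda_2^{-1}+o(1))\log(1/\eps).
\end{equation}
The lower bound is Lemma \ref{lem:delay}. By Theorem \ref{thm:real}, for fixed $t$ the function $u(t;\bar p)/\eps$ converges to $\varphi_1$ in case (I), and to $\varphi_1+c_1\partial_p\varphi$ in case (II). Take a gap $[\alpha',\beta']\subset(0,\lambda_2)$ close to $\lambda_2$. By \eqref{eq:mel} and the hypothesis on $\tilde\psi$, the limit has $g\ne0$ for this gap. Lemma \ref{lem:cone} then gives $T_{\delta'}\le\log(1/\eps)/\beta'+C$ for some small $\delta'$. The corresponding exit orbits leave the ball of radius $2\delta$, so $T\le T_{\delta'}+C$. Letting $\beta'\to\lambda_2$ proves \eqref{eq:T2}.

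Write $\bar m$ and $\bar M$ for $m$ and $M$ at $p=\bar p$, and put $w:=(\eps^\iota|\bar m(T)|)^{-1}$. By \eqref{eq:growth} and \eqref{eq:T2}, $w=\eps^{\kappa-\iota+o(1)}$. Along a subsequence, $x(T+\tau;\bar p)$ converges to an exit orbit $z(\tau)$, and $\bar m(T+\tau)/|\bar m(T)|\to\zeta(\tau)$. The limit $\zeta$ is a nonzero solution of the variational equation along $z$, and $\zeta=O(\e^{\beta_0\tau})$.

Let $(p-\bar p)/w\to y$. We compare $m$ with $\bar m$ for $t\le T$, as long as $|u(t;p)|\le2\delta$. Write $m=m_1(v_0+k)$ with $k\in\ker P$, and similarly for $\bar m$. In the cone $k$ is bounded, and
\begin{align*}
m_1'/m_1&=\ell\cdot M(v_0+k)+O(\e^{(\alpha-\beta_0)t}),\\
k'&=QM(v_0+k)-\big(\ell\cdot M(v_0+k)\big)k+O(\e^{(\alpha-\beta_0)t}).
\end{align*}
For $M=A$ the field for $k$ is $(A-\lambda)k$. It therefore remains uniformly contracting when $\delta_1$ is small. Subtract the equations for $\bar m$, and integrate from any fixed $t_2\ge t_1$, where $m-\bar m\to0$. This gives
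\[
|k-\bar k|+|\log(m_1/\bar m_1)|\le o(1)+C\e^{(\alpha-\beta_0)t_2}+C\int_{t_2}^t\|M-\bar M\|\dd\tau .
\]
Now $\|M-\bar M\|\le C(|\Delta|+|p-\bar p|)$. Growth in the cone gives $\int_{t_2}^t|\Delta|\le C|\Delta(t)|$, and $|p-\bar p|T\to0$ because $\kappa>1$. Since $t_2$ is arbitrary,
\begin{equation}\label{eq:dist}
|m-\bar m|\le(o(1)+C|\Delta|)\,|\bar m| .
\end{equation}

We have $\Delta=(y+o(1))\,m/|\bar m(T)|$. As $|\Delta|\le3\delta$, estimate \eqref{eq:dist} first gives $|\Delta(t)|\le C\e^{-\beta_0(T-t)}$. So the comparison is valid up to time $T-\tau_0$, for a large fixed $\tau_0$. Using \eqref{eq:dist} again, every limit of $x(T+\tau;p)$ on $\tau\le-\tau_0$ has the form $z+y\zeta+O(\e^{2\beta_0\tau})$. The theorem follows from \eqref{eq:leaf} and \eqref{eq:capture}. \qed

\subsubsection{Proving Theorem \ref{thm:canard}}

Here $W^u(x_+)=W^{uu}$. The local unstable manifold crosses the sphere of radius $\delta$ about $x_+$ transversally, at two points $z_\pm\in\Gamma(\pm v_0)$. If $\rho$, $J$ and $\eps$ are small, every solution with $T_\delta\le\rho/\eps$ has $x(T_\delta)$ as close as we like to $z_+$ or $z_-$. Otherwise, letting $\rho\to0$ and $(p,\eps)\to(p_0,0)$ would produce an exit orbit through a third point. Such a solution therefore exits transversally, and enters $U_+$ or $U_-$ within a bounded further time. We also arrange that $|h^+(s,p_0)-x_+|$ is much smaller than $\delta$ on $[0,\rho]$, and that the ball of radius $3\delta$ about $x_+$ misses the traps.

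It follows that
\[
H(p):=\ell\cdot\big(x(\min\{T_\delta,\rho/\eps\};p,\eps)-h^+(\rho,p_0)\big)
\]
is continuous, and has sign $\pm$ when the exit is near $z_\pm$. By Theorem \ref{thm:real}, it has opposite signs at the ends of $J$. So it has a zero. Every zero has $T_\delta>\rho/\eps$, and lies in $\Tip(\eps)$.

The difference quotient of $H$ between two zeros, or its derivative at one zero, is $\eps^\iota\ell\cdot m(\rho/\eps)+O(1)$. By Lemma \ref{lem:quot} this is exponentially large. The zero $p_{\rm can}$ is therefore unique and simple, and hence smooth in $\eps$. Its expansion follows from \eqref{eq:window}. Convergence to $\mathcal S^+$, at all times with $t\to\infty$ and $\rho/\eps-t\to\infty$, was shown in the proof of \eqref{eq:growth}.

Now take $\bar p=p_{\rm can}$, $p\to p_0$ and $T=\min\{T_\delta,\rho/\eps\}$, where $T_\delta$ is the exit time for $p$. By \eqref{eq:growth},
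\begin{equation}\label{eq:wayout}
|\Delta(T)|=|p-p_{\rm can}|\,\e^{(I(\eps T)+o(1))/\eps}.
\end{equation}
Suppose $|p-p_{\rm can}|\ge\e^{-(I(s_*)+o(1))/\eps}$ with $s_*<\rho$. Since $|\Delta(T)|\le2\delta$, we get $\limsup\eps T\le s_*$. So $T=T_\delta$, and $p$ has an outcome. At this time $|u(T;p_{\rm can})|$ is much smaller than $\delta$. Hence $|\Delta(T)|\ge\delta/2$, and the outcome is the sign of $\ell\cdot\Delta(T)$, which is $\sign(\G_*(p-p_{\rm can}))$. If equality holds in the assumption on $|p-p_{\rm can}|$, then \eqref{eq:wayout} gives $\eps T\to s_*$.

Finally, suppose $|p-p_{\rm can}|\le\e^{-(I(\rho)+c)/\eps}$. The same formula with $T=\min\{T_{2\delta},\rho/\eps\}$ gives $\Delta(T)\to0$. So $T_{2\delta}>\rho/\eps$, and $p\in\Tip(\eps)$. Together these two bounds give the diameter of $\Tip(\eps)$. \qed

\subsection{Proof of Theorem \ref{thm:complex}}

We first construct $\psi$, following Levinson \cite{Le}. The bounded function $\varphi'$ solves the linearised equation with forcing $O(|\gamma'(\mu t)|)$. By \eqref{eq:voc}, for a gap $[-\nu,\nu]$,
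\[
|\varphi'(t)|\le C\e^{-\nu t}+C\int_0^\infty\e^{-\nu|t-\tau|}|\gamma'(\mu\tau)|\dd\tau .
\]
Hence $\int_t^\infty\|\partial_\tau A(\tau,p)\|\dd\tau\to0$ uniformly in $p$.

Let $v(t,p)$ be the right eigenvector for $\Lambda(t,p)$, normalised by $\ell(p)\cdot v=1$. For a complex leading adjoint solution, put $y_1:=\e^{L}\psi\cdot v$ and $y_2:=\e^{\bar L}\psi\cdot\bar v$. By (c) and Lemma \ref{lem:dich}, these are coordinates on the space of such solutions for $t\ge t_0$, and $|\e^L\psi|\le C|y|$. Differentiation gives $y_1'=\e^L\psi\cdot v'$ and $y_2'=\e^{\bar L}\psi\cdot\bar v'$. This is a linear system for $y$ with coefficients $O(\|\partial_tA\|)$. It has a unique solution tending to $(1,0)$, and the convergence is uniform in $p$. This proves \eqref{eq:levinson}, also as $(t,p)\to(\infty,p_0)$, and the continuity of $G$.

Let $(p,\eps)\to(p_0,0)$. Lemma \ref{lem:first} applies with $\re\psi$ or $\im\psi$. The exit orbit is $\Gamma(v)$, where now $v:=\lim\eps\varphi_1(T_\delta,p)\ne0$. Since $\psi\cdot\varphi_1\to G(p_0)$ at time $T_\delta$, we have
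\[
\eps\,G(p)\,\e^{L(T_\delta,p)}\to\ell(p_0)\cdot v\ne0,\qquad\text{while}\qquad\eps\,G(p)\,\e^{L(\hat T,p)}=\e^{i\vartheta}.
\]
So $\hat T-T_\delta$ is bounded. If it tends to $\tau$, then $\ell(p_0)\cdot\e^{\tau A}v=\e^{i\vartheta_*}$, and $\Gamma(v)=\Gamma_{\vartheta_*}$. The first statement follows from \eqref{eq:capture}.

Every non-constant orbit in $W^{uu}$ is some $\Gamma_\vartheta$: by variation of constants, it differs from $x_++\e^{\tau A}v$ by $O(\e^{2\beta_0\tau})$ for some $v\in E$. Choose $\vartheta_1,\vartheta_2$ whose orbits lie in different basins. By the first statement, for $J$ and $\eps$ small the conditions $\vartheta\equiv\vartheta_1$ and $\vartheta\equiv\vartheta_2$ modulo $2\pi$ force different outcomes. For fixed $p$,
\[
\vartheta(p,\eps)=\big(\omega(p)/\lambda(p)+o(1)\big)\log(1/\eps).
\]
The outcome thus changes infinitely often as $\eps\to0$, which gives Assertion 1. By the intermediate value theorem,
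\begin{equation}\label{eq:count}
\mathcal N(\eps)\ge\pi^{-1}|\vartheta(p_1,\eps)-\vartheta(p_2,\eps)|-3 ,
\end{equation}
which gives Assertion 2.

For Assertion 3, let $x_*(g)$ be the equilibrium of $f(\cdot,g,0,\sigma,0)$ near $x_+$. The difference $\varphi-x_*(\gamma(\mu t))$ tends to zero. By \eqref{eq:gamma}, it solves a linear equation with matrix $A+o(1)$ and forcing $o(1/t)$. It is therefore $o(1/t)$, by \eqref{eq:voc}. Hence $\Lambda=\Lambda_*(\gamma(\mu t))+o(1/t)$, and
\[
\im\Lambda-\Omega(1)\re\Lambda=-\frac{c\lambda\Omega'(1)+o(1)}{\mu t}.
\]
Integration up to $\hat T\sim\lambda^{-1}\log(1/\eps)$ gives
\[
\vartheta=\Omega(1)\log(1/\eps)-\big(c\lambda\Omega'(1)/\mu+o(1)\big)\log\log(1/\eps).
\]
The first term is independent of $\mu$, so \eqref{eq:count} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:general}}

\subsubsection{The linear system}

Let $[0,\nu]$ be a gap for $A$. Choose $N\ge1$ with
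\[
(N+1)\nu>\lambda+1,\qquad N+1>K(\lambda+1).
\]
The vector $X:=(u,s,\theta)$, with $s'=\eps$ and $\theta'=0$, solves a system which has $X=0$ as a solution. Its right-hand side converges with all $X$-derivatives as $(t,q)\to(\infty,p_0)$. Let $\mathbf v(X)$ be the vector of all monomials in $X$ of degrees $1,\dots,N$, and let $\pr$ select the entries $u$. Taylor expansion gives
\begin{equation}\label{eq:carleman}
\mathbf v'=\mathbf L(t,q)\mathbf v+\mathbf R(t,X,q),\qquad|\mathbf R|\le C|X|^{N+1}.
\end{equation}
As $(t,q)\to(\infty,p_0)$, we have $\mathbf L(t,q)\to\mathbf L$ and $\mathbf R\to\mathbf R_\infty$, say.

Choose a gap $[\alpha,\bar\lambda]\subset(\lambda,\lambda+1)$ for $\mathbf L$. Let $\boldsymbol\Phi$ and $\Pi$ be given by Lemma \ref{lem:dich} for $\mathbf L(t,q)$. By Lemma \ref{lem:entry}, $\mathbf v(X(0))=\mathbf V(q,\theta)+O(d^{N+1})$, where $\mathbf V$ is a polynomial in $\theta$ without constant term. We define
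\begin{equation}\label{eq:Y}
Y(t;q,\theta):=\boldsymbol\Phi(t,0)\Pi(0)\mathbf V(q,\theta).
\end{equation}

Let $W_\delta$ be the compact set of solutions of the future system with $|z(\tau)-x_+|\le\delta$ for $\tau\le0$. For these, $X_z(\tau):=(z(\tau)-x_+,0,0)$ is uniformly $O(\e^{\nu\tau})$. So
\[
\mathcal K(z):=\Pi_\infty\mathbf v(X_z(0))-\int_{-\infty}^0\e^{-\tau\mathbf L}\Pi_\infty\mathbf R_\infty(X_z(\tau))\dd\tau
\]
is well defined and continuous on $W_\delta$. Apply variation of constants to the limit of \eqref{eq:carleman}. Since $(N+1)\nu>\bar\lambda$, it gives
\[
\Pi_\infty\mathbf v(X_z(\tau))=\e^{\tau\mathbf L}\mathcal K(z)+O(\e^{(N+1)\nu\tau}),\qquad(I-\Pi_\infty)\mathbf v(X_z(\tau))=O(\e^{\bar\lambda\tau}).
\]
Thus $z$ satisfies \eqref{eq:zy} with $y=\mathcal K(z)$. By \eqref{eq:unique}, it is the only solution which does. In particular $\mathcal K$ is injective, and vanishes only at $z\equiv x_+$. Put
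\[
\delta_0:=\tfrac12\min\{|\mathcal K(z)|:z\in W_\delta,\ |z(0)-x_+|=\delta\}>0 .
\]

\subsubsection{Proving Assertion 1}

Consider times $T'\to\infty$ with $T'\le\min\{T_\delta,K\log(1/d)\}$. Along a subsequence, $x(T'+\tau)$ converges to some $z\in W_\delta$. Apply \eqref{eq:twosided} with the gap $[0,\nu]$ and $w_0=Cd(1+T')$. This gives
\[
|X(t)|\le Cd(1+T')+C\e^{-\nu(T'-t)}\qquad\text{on }[0,T'].
\]
From \eqref{eq:carleman} and \eqref{eq:Y},
\[
Y(T')=\Pi(T')\mathbf v(X(T'))-\int_0^{T'}\boldsymbol\Phi(T',t)\Pi(t)\mathbf R\dd t+O(d^{N+1}\e^{\alpha T'}).
\]
The integrand is at most
\[
C\e^{\alpha(T'-t)}\big[(d(1+T'))^{N+1}+\e^{-(N+1)\nu(T'-t)}\big].
\]
The integral of the first part and the error term both tend to zero, because $\alpha K<N+1$. The second part is integrable in $T'-t$. Dominated convergence gives
\begin{equation}\label{eq:YK}
Y(T')\to\mathcal K(z).
\end{equation}

If $T_\delta\le T$ along a subsequence, then \eqref{eq:YK} with $T'=T_\delta$ gives $\lim|Y(T_\delta)|\ge2\delta_0$, a contradiction. So $T<T_\delta$. If $Y(T)\to y\ne0$, then $T\to\infty$, since $Y\to0$ on bounded intervals. By \eqref{eq:YK}, every limit $z$ of $x(T+\tau)$ has $\mathcal K(z)=y$. The limit is therefore unique and non-constant, and \eqref{eq:capture} applies.

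\subsubsection{Proving Assertion 2}

Decrease $\nu$ so that $[-2\nu,2\nu]$ is a gap for $A$ and for $Df_-(x_-)$. For this gap the kernels in \eqref{eq:voc} decay exponentially. So $\tilde\xi$ is polynomially bounded whenever $b$ is.

Let $\varphi_k$ be the first coefficient which is not polynomially bounded. Then $b_k$ is polynomially bounded, so the decomposition of $\varphi_k$ has $g\ne0$. For times $O(\log(1/\eps))$, the difference $\tilde u:=x-\sum_{j<k}\eps^j\varphi_j$ satisfies $\tilde u'=M\tilde u+O(\eps^k(1+t)^C)$, where $M$ is an averaged Jacobian. For fixed $t$ we have $\eps^{-k}\tilde u\to\varphi_k$. Lemma \ref{lem:cone}, with the gap $[\nu,2\nu]$, gives $T_\delta\le(k/2\nu)\log(1/\eps)+C$. For $K>k/2\nu$, the claim follows from Assertion 1.

Now let $f$ be analytic and all $\varphi_j$ polynomially bounded. Then $g=0$ for each $\varphi_j$. By \eqref{eq:voc} and the integral formula in Lemma \ref{lem:entry},
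\[
\sup_\R\e^{-a|t|}|\varphi_j|\le C\sup_\R\e^{-a|t|}|b_j|,\qquad0\le a\le\nu,
\]
with $C$ independent of $j$ and $a$. The function $R$ is holomorphic and bounded on a fixed polydisc in $(u,s,\eps)$, uniformly in $t\in\R$. Its Taylor series has no constant term and no term linear in $u$ alone.

Given $N\geq1$, put $W(t):=N\e^{\nu|t|/N}$, so that $1+|t|\le CW$. Induction gives $|\varphi_j|+|b_j|\le a_jW^j$ for $1\le j\le N$, where $U(y)=\sum_{j\geq1}a_jy^j$ solves the majorant equation
\[
U=C\Big(y+\frac{(U+y)^2}{1-C(U+y)}\Big).
\]
This equation is independent of $N$, and its solution is analytic at $0$. Hence $|\varphi_j|+|b_j|\le(CN)^j$ for $j\le N$ and $|t|\le N$.

Fix a small $c_0\in(0,\rho)$. For $|t|\le N$ and complex $|\eps|\le2c_0/N$, the sum $y_N:=\sum_{j\le N}\eps^j\varphi_j$ is within $Cc_0<\delta/2$ of $\varphi$. Its residual in \eqref{eq:main} is holomorphic in $\eps$, uniformly bounded, and vanishes to order $N+1$. By the Schwarz lemma it is $O(2^{-N})$ for $|\eps|\le c_0/N$. Given $\eps>0$, take $N=\lfloor c_0/\eps\rfloor$. Contraction in $\mathcal X$ on $[-N,-t_0]$ gives $|x(0)-y_N(0)|\le C\e^{-cN}$. By Gronwall's inequality, $|x-y_N|<\delta/2$ on $[0,c'N]$ for some $c'>0$. Thus $T_\delta\ge c'N$. \qed

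\section{Applications}\label{sec:examples}

In the equations below, $\gamma$ stands for $\gamma(\mu t)$. The traps are small neighbourhoods of the sinks of the future system.

\subsection{Rate induced transitions for every symmetric ramp}

The example in \cite[Sec.~6.1]{J} is
\begin{equation}\label{eq:scalar}
x'=\gamma\,x(1-x^2)-(1-\gamma)x+a\sin(\eps t)+\eps(\sigma-\gamma^2),
\end{equation}
where $\gamma'>0$ and $\gamma(-z)=1-\gamma(z)$. Rate induced transitions were found there numerically for one ramp, and conjectured for all such ramps.

\begin{proposition}\label{prop:scalar}
There is a smooth bijection $\sigma_c:(0,\infty)\to(\frac14,\frac12)$, with $\sigma_c'>0$, such that for small $\eps$ the outcome of \eqref{eq:scalar} is $\sign(\sigma-\sigma_c(\mu))$. This holds uniformly on compact sets off the graph of $\sigma_c$. For each $\sigma\in(\frac14,\frac12)$ there is a rate induced transition at $\mu=\sigma_c^{-1}(\sigma)+O(\eps)$. For other $\sigma$, a compact interval of rates contains no transition when $\eps$ is small.
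\end{proposition}

\begin{proof}
We are in case (I) with $\varphi=0$, and the orbits $\Gamma(\pm1)$ tend to the sinks $\pm1$. Put $\tilde\gamma:=2\gamma-1$ and $V(z):=\int_0^z\tilde\gamma$. Then $\psi=\e^{-V(\mu t)/\mu}$ is even. As in \cite{J}, it follows that $G=(\sigma-\sigma_c(\mu))\int\psi$, with
\[
\sigma_c(\mu)=\langle\gamma^2\rangle_\mu=\tfrac14+\tfrac14\langle\tilde\gamma^2\rangle_\mu .
\]
Here $\langle\cdot\rangle_\mu$ is the mean for the probability measure $\mathsf m$ with density proportional to $\e^{-V(z)/\mu}$. Differentiation gives a covariance:
\[
\sigma_c'(\mu)=\frac1{8\mu^2}\iint\big(\tilde\gamma(z)^2-\tilde\gamma(z')^2\big)\big(V(z)-V(z')\big)\dd\mathsf m(z)\dd\mathsf m(z').
\]
This is positive, since $\tilde\gamma^2$ and $V$ are both strictly increasing functions of $|z|$. As $\mu\to0$, the measure concentrates at $0$, where $\tilde\gamma=0$. As $\mu\to\infty$, its mass leaves every compact set, and $\tilde\gamma^2\to1$ at infinity. So the range of $\sigma_c$ is $(\frac14,\frac12)$, and Theorem \ref{thm:real} applies.
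\end{proof}

The existence of the transition does not need the last condition in \eqref{eq:gamma}. It suffices to apply Assertion 1 of Theorem \ref{thm:real} at two fixed rates, one on each side of $\sigma_c^{-1}(\sigma)$.

\subsection{Optimality of the exponent}

Let $\kappa>1$, $\iota\in\{0,1\}$ and $0\le\gamma\le1$. With $p=\sigma$, $p_0=1$ and $x_{\rm in}=0$, consider
\begin{equation}\label{eq:planar}
\begin{split}
x_1'&=\kappa\gamma\,x_1(1-x_1^2-2x_2^2)-(1-\gamma)x_1+\eps^\iota(\sigma-1),\\
x_2'&=\gamma\,x_2(1-x_2^2-2x_1^2)-(1-\gamma)x_2+\eps .
\end{split}
\end{equation}
The future system has a source at $0$ with eigenvalues $\kappa$ and $1$, and sinks at $(\pm1,0)$ and $(0,\pm1)$. The strong unstable orbits tend to $(\pm1,0)$. The leading adjoint solution is $(\psi_1,0)$ with $\psi_1>0$, so \eqref{eq:N} holds with $\G_*=\int\psi_1$.

\begin{proposition}\label{prop:planar}
Let $1<r<\kappa<r'$, let $\sigma\in J$, and let $\eps$ be small. The outcome of \eqref{eq:planar} is $(\pm1,0)$ if $\pm(\sigma-1)\ge\eps^{r-\iota}$, and $(0,1)$ if $|\sigma-1|\le\eps^{r'-\iota}$. Hence there are transitions at $\sigma=1\pm\eps^{\kappa-\iota+o(1)}$. For no $\sigma\in J$ does the solution lie on a repelling slow manifold near $\mathcal S^+$.
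\end{proposition}

\begin{proof}
We have $x_2>0$ after the initial time, and $x_2\ge c\eps$ at any fixed time. Fix $\beta'\in(\kappa/r',1)$. For $t_0$ large and $\delta$ small, $x_2'\ge\beta'x_2$ while $t\ge t_0$ and $|x|\le\delta$. So $T_\delta\le\log(1/\eps)/\beta'+C$.

If $|\sigma-1|\le\eps^{r'-\iota}$, the first equation gives $|x_1(t)|\le C\eps^{r'}\e^{\kappa t}$ for $t\ge0$. Thus $x_1(T_\delta)\to0$. The exit orbit lies on the positive $x_2$-axis, and the outcome is $(0,1)$. In particular, $\sigma=1$ lies in each interval \eqref{eq:window}, so all $c_j$ vanish. Theorem \ref{thm:real}, with an exponent between $r$ and $\kappa$, gives the other outcomes.

Finally, a small ball about the source is outflowing for $t\ge t_0$. By the growth of $x_2$, the solution is outside this ball after a time $O(\log(1/\eps))$, and it cannot return.
\end{proof}

Thus \eqref{eq:window} fails for $r>\kappa$, wherever the interval is centred. System \eqref{eq:planar} also satisfies the hypotheses of \cite[Thm.~3.4]{J}, with the adjoint solution $(\psi_1,0)$. For $n\ge2$, the intersection asserted there therefore needs an additional codimension condition. The transitions occur without one.

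\subsection{Arbitrarily many critical rates}

For $x\in\mathbb C$ and $\gamma(z)=\frac12+\frac1\pi\arctan z$, consider
\[
x'=\gamma\big[(1+i\omega)x(1-|x|^2)-ix\im(x^2)\big]-(1-\gamma)x+\eps .
\]
Here $W^{uu}$ is the open unit disc, which meets the basins of both sinks $\pm1$. We have $\Lambda_*(g)=2g-1+i\omega g$, so $\lambda=1$ and $\Omega'(1)=-\omega$. Also $c=1/\pi$. The function $G(\mu)$ is a nonzero multiple of
\[
\int_\R\exp\Big(-\int_0^t\Lambda_*(\gamma(\mu\tau))\dd\tau\Big)\dd t .
\]
This integral is positive for $\omega=0$. At a given rate $\mu_0$, it is therefore nonzero for small $\omega>0$. By Theorem \ref{thm:complex}, every interval $[\mu_1,\mu_2]$ near $\mu_0$ contains at least
\[
\big(\omega\pi^{-2}(\mu_1^{-1}-\mu_2^{-1})-o(1)\big)\log\log(1/\eps)
\]
rate induced transitions.

\section{Summary and outlook}\label{sec:summary}

In scalar asymptotically slow-fast equations, a transition is mediated by an intersection of slow manifolds. In higher dimensions it is governed by the exit orbit, and it can occur without any such intersection. For a real leading eigenvalue, one Melnikov integral locates the transition, with an optimal accuracy set by $\kappa$ (Theorems \ref{thm:real}--\ref{thm:canard}). For a complex pair, the outcome depends on a phase which diverges as $\eps\to0$ (Theorem \ref{thm:complex}). Theorem \ref{thm:general} reduces the remaining hyperbolic cases of finite order to a linear problem.

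Some questions remain. Theorem \ref{thm:complex} gives only lower bounds on the number of transitions; upper bounds would need information on the basin boundaries. Our results do not assign an outcome when the exit orbit itself lies on a basin boundary, for instance when it tends to a second saddle. Finally, we have not treated edge states which are non-hyperbolic, periodic or chaotic.

\end{document}
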